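\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,changepage}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}
\newtheorem{crl}[prp]{Corollary}
\newenvironment{cond}[1]{\medskip\begin{adjustwidth}{.6cm}{}\noindent\textbf{\emph{#1.}}}{\end{adjustwidth}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
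\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The Sign of Fermion Determinants on Lie Semigroups:\\
Criterion, Classification, and Examples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a necessary and sufficient condition for a set of fermion bilinears to produce only nonnegative weights in determinant quantum Monte Carlo. For Lie algebras of bilinears, it is an explicit parity condition on a representation and yields a complete classification. This classification contains infinitely many algebras outside of the Kramers and Majorana classes. We also show that, for generators of bounded rank, these two classes account for all sign-free Lie algebras, apart from irreducible blocks of bounded size.
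\end{abstract}

\tableofcontents

\section{Introduction}

A fermion bilinear on $N$ modes is an operator
$$\hat A=\frac14\sum_{i,j=1}^{2N}A_{ij}\gamma_i\gamma_j$$
on the $2^N$-dimensional Fock space, where $A\in\so(2N,\C)$ and $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. We call a subset $\cA\subset\so(2N,\C)$ \textsf{sign-free} if
\begin{equation}\label{free_e}
\tr\big(e^{t_1\hat A_1}\cdots e^{t_k\hat A_k}\big)\ge0
\qquad\forall~k\ge1,~A_1,\ldots,A_k\in\cA,~t_1,\ldots,t_k\ge0.
\end{equation}
These traces are the statistical weights of determinant, or auxiliary-field, quantum Monte Carlo~\cite{BSS}. The set $\cA$ consists of the kinetic terms and of the terms obtained by decoupling the interaction. Failure of~\eqref{free_e} is the fermion sign problem, which typically makes the cost of a simulation exponential; see~\cite{TW}. If the particle number is conserved, then $A$ is conjugate to $B\oplus(-B^T)$ with $B\in\gl(N,\C)$. The familiar requirement
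\begin{equation}\label{det_e}
\det\big(1+e^{t_1B_1}\cdots e^{t_kB_k}\big)\ge0
\end{equation}
is then equivalent to~\eqref{free_e} together with the reality of the numbers $\tr B_j$.

Several sufficient conditions for~\eqref{free_e} are known. The condition of~\cite{WZ} is invariance under a Kramers time reversal. Those of~\cite{HC} and~\cite{LJY1} apply to spinless fermions on bipartite lattices. They are unified in~\cite{WLITH} by the inequality $\det(1+g)\ge0$ on the identity component of $O(n,n)$, due to Harcos and Tao. The closing paragraphs of~\cite{WLITH} propose a search for further principles of this kind among Lie groups and Lie algebras. The closest result to a classification is~\cite{LJY2}. It shows that a family cut out by mutually anticommuting antiunitary symmetries is sign-free exactly when it lies in one of two classes, called the Majorana and Kramers classes; a bosonic analogue appears in~\cite{YWL}. Families that are not cut out by such symmetries are left open in~\cite{LJY2} and in \cite[Section~4.3]{LY}. Majorana reflection positivity~\cite{WWLZX} provides sign-free cones which are not vector spaces. The most general sufficient condition appears to be that of~\cite{Wei}, where the problem is phrased in terms of Lie semigroups and two contraction semigroups containing the earlier classes are found. None of these works gives a necessary condition for an arbitrary family.

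This paper provides a condition which is both necessary and sufficient, with no assumption on~$\cA$; see Theorem~\ref{main_thm}. If $\cA=-\cA$, it reduces to a finite computation with the weights of a representation, and Theorem~\ref{group_thm} classifies all sign-free Lie algebras. For example, suppose a connected Lie group acts completely reducibly on~$\R^N$. Then $\det(1+g)\ge0$ on this group if and only if the sum of the restricted weights in each generic half-space is even on every restricted coroot. It follows that the Kramers and Majorana classes are far from exhaustive. On the other hand, Theorem~\ref{local_thm} shows that they are exhaustive, up to blocks of bounded size, for Lie algebras generated by bilinears that involve a bounded number of modes. It also constrains every sign-free cone with such generators.

We note two limits of these results. Condition~\eqref{free_e} concerns all step sizes, and so we do not treat algorithms that rely on a particular discrete set of propagators or that cancel a negative determinant against a prefactor. For a cone which is not a vector space, our criterion involves the Lyapunov exponents of the products in~\eqref{free_e}. Only finitely much information about them is needed, but we give no algorithm for extracting it from~$\cA$.

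Section~\ref{state_sec} introduces the notation and states the three theorems. Section~\ref{comp_sec} outlines the argument, compares the theorems with the known conditions, and presents new sign-free Lie algebras. Section~\ref{alg_sec} contains the algebraic part of the proofs. Section~\ref{semi_sec} deals with semigroups and completes the proofs.

\section{Sign-free sets}\label{state_sec}

\subsection{Notation and definitions}

Unless stated otherwise, Lie algebras are real and modules are complex and finite-dimensional. We denote the dual and the conjugate of a module $E$ by $E^*$ and $\bar E$ and set $E^\dagger=\bar E^*$. A module is \textsf{orthogonal}, \textsf{symplectic}, or \textsf{Hermitian} if it has an invariant nondegenerate form of this kind. It is \textsf{real} or \textsf{quaternionic} if it has an equivariant antilinear map with square $1$ or $-1$, respectively. An irreducible self-dual module is either orthogonal or symplectic, and an irreducible self-conjugate module is either real or quaternionic. An irreducible module $E$ is Hermitian if and only if $E\cong E^\dagger$. We call
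$$U\oplus\bar U,~~U\text{ orthogonal},\qquad\text{and}\qquad Q\oplus Q^*,~~Q\text{ quaternionic},$$
a \textsf{Majorana module} and a \textsf{Kramers module}, respectively.

\textbf{\emph{The semigroup.}} Let $W$ be the direct sum of the composition factors of $\C^{2N}$ as a module over the real Lie algebra generated by~$\cA$. Denote by $\fg$ the image of this algebra in $\gl(W)$. If $\cA$ is closed under taking adjoints, then $W=\C^{2N}$. In general, $W$ is orthogonal by Lemma~\ref{ss_lmm}. Since $W$ is faithful and completely reducible,
$$\fg=\fs\oplus\fz$$
with $\fs$ semisimple and $\fz$ central. Let $G=G_\fs\times\fz$, where $G_\fs$ is the group of real points of the simply connected algebraic group with Lie algebra~$\fs$. The group $G$ is connected and acts on every $\fg$-module.

Let $F$ be the $2^N$-dimensional spin module of $\so(W)$ and $w(g)=\tr(g|F)$. This is the unique real-analytic function on $G$ such that
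\begin{equation}\label{w_e}
w(g)^2=\det(1+g\,|\,W),\qquad w(1)>0.
\end{equation}
The trace in~\eqref{free_e} equals $w(\exp(t_1A_1)\cdots\exp(t_kA_k))$, since both are analytic in the variables~$t_j$, have the same square, and agree at the origin. We denote by $S\subset G$ the semigroup of all such products with $t_j\ge0$ and by $S^\circ$ its interior. Thus, $\cA$ is sign-free if and only if $w\ge0$ on~$S$.

\textbf{\emph{Roots and weights.}} Fix a maximal $\R$-diagonalizable subalgebra $\fa_\fs\subset\fs$ and a set $\Pi$ of simple restricted roots. Let
$$\fa=\fa_\fs\oplus\fz,\qquad \fa^+=\{X\in\fa:\al(X)\ge0~~\forall\,\al\in\Pi\}.$$
For $\al\in\Pi$, let $H_\al\in\fa_\fs$ be the coroot of $2\al$ if $2\al$ is a restricted root and the coroot of $\al$ otherwise. The algebra $\fa$ is diagonalizable on every completely reducible module. We call the real parts $\mu\in\fa^*$ of its eigenvalues the \textsf{restricted weights} of the module; they take integer values on each~$H_\al$. An element $X\in\fa$ is \textsf{generic} if no restricted root and no nonzero restricted weight of $W$ vanishes on it. For such $X$, define
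$$\Delta_X=\sum_{\mu(X)>0}\mu~\in\fa^*,$$
where $\mu$ runs over the restricted weights of $W$ with multiplicity. For any $X\in\fa$, we denote its centralizer in $\fg$ by~$\fg_X$ and the corresponding connected subgroup by~$G_X$.

\textbf{\emph{Lyapunov vectors.}} Let $g=(s,Z)\in G$. The element $s$ is a product of commuting elliptic, hyperbolic, and unipotent elements, and the hyperbolic one is conjugate to $\exp(Y)$ for a unique $Y\in\fa_\fs\cap\fa^+$; see \cite[Section~2]{Kostant}. We set $\ell(g)=Y+Z$. The moduli of the eigenvalues of $g$ on $W$ are the numbers $e^{\mu(\ell(g))}$. Let
$$C=\{t\,\ell(g):t>0,~g\in S^\circ\},\qquad
\Theta=\{\al\in\Pi:\al(X)=0\text{ for some }X\in C\}.$$
These are versions of the limit cone of~\cite{Benoist} and of the flag type of~\cite{ST}.

\subsection{The criterion and the classification}

Our criterion consists of three conditions.

\begin{cond}{Reality} The $\fg$-modules $W$ and $\bar W$ are isomorphic.\end{cond}

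\begin{cond}{Evenness} For every $X\in C$, each irreducible Hermitian $\fg_X$-module has even multiplicity in~$W$.\end{cond}

\begin{cond}{Divisibility} For every generic $X\in C$ and every $\al\in\Theta$, the integer $\Delta_X(H_\al)$ is divisible by~$4$.\end{cond}

\begin{mainthm}\label{main_thm}
A subset $\cA\subset\so(2N,\C)$ is sign-free if and only if it satisfies the Reality, Evenness, and Divisibility conditions.
\end{mainthm}

The restricted roots and weights cut $\fa^+$ into finitely many relatively open cells. The last two conditions depend only on which of these cells meet~$C$.

Suppose the Reality condition holds. We call an irreducible summand $E$ of $W$ \textsf{unpaired} if
\begin{enumerate}[label=(U\arabic*),leftmargin=*,itemsep=0pt]
\item $E$ is Hermitian and has odd multiplicity, or
\item $E$ is real, is not self-dual, and has odd multiplicity, or
\item $E$ is real and symplectic and has multiplicity $2$ modulo~$4$.
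\end{enumerate}
By Lemma~\ref{dec_lmm}, $W$ is the sum of a Majorana module and a Kramers module exactly when it has no unpaired summands. For a completely reducible module $V$, let $\delta_X^V$ be the sum, with multiplicity, of the restricted weights of $V$ which are positive on~$X$.

\begin{mainthm}\label{group_thm}
Suppose $\cA=-\cA$; for example, $\cA$ is a Lie algebra. Then $\cA$ is sign-free if and only if
\begin{equation}\label{dec_e}
W\cong W_M\oplus W_K\oplus V\oplus V^*
\end{equation}
for a Majorana module $W_M$, a Kramers module $W_K$, and a real module $V$ such that
\begin{equation}\label{par_e}
\delta_X^V(H_\al)\in2\Z\qquad\text{for all generic }X\in\fa^+\text{ and all }\al\in\Pi.
\end{equation}
In this case, \eqref{par_e} holds for every decomposition~\eqref{dec_e} with $V$ real. One can take $V$ to be the sum of the unpaired summands of $W$, with one taken from each set $\{E,E^*\}$.
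\end{mainthm}

If $\hat A$ involves at most $r$ of the operators $\gamma_i$, then the rank of $A$ is at most~$r$. The site and bond terms of a lattice model satisfy this with $r$ independent of the volume. Let
$$d(r)=2r\max\big(248,(2r+3)(4r+7)\big).$$

\begin{mainthm}\label{local_thm}
Suppose $\cA$ is sign-free and all its elements have rank at most~$r$. If $E$ is an unpaired summand of $W$ with $\dim E>d(r)$, then each element of $S^\circ$ has at most two eigenvalues of modulus one on~$E$, counted with multiplicity. In particular, if $\cA=-\cA$, then every unpaired summand of $W$ has dimension at most~$d(r)$.
\end{mainthm}

\section{Examples and comparison with known conditions}\label{comp_sec}

\subsection{Outline of the argument}

If a real matrix $g$ has no eigenvalue of modulus one, then $\det(1+g)$ is positive or negative according to whether $g$ preserves or reverses the orientation of its expanding subspace. For $W=V\oplus V^*$ with $V$ real, the Divisibility condition says that certain involutions $\exp(\pi iH_\al)$ preserve this orientation. The Evenness condition prevents an odd number of eigenvalues from rotating through~$-1$. Proposition~\ref{sign_prp} shows that these two effects determine the sign of $w$ on every Cartan subgroup.

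The remaining task is to locate $S^\circ$ relative to the Cartan subgroups. By Lemma~\ref{abs_lmm}, a conjugate of $S^\circ$ contains every element of $G_X$, up to a large power of $\exp(X)$, whenever $X\in C$. This gives the necessity of the conditions. By Lemma~\ref{levi_lmm}, every element of $S^\circ$ is conjugate into the identity component of the Levi subgroup determined by~$\Theta$. This gives their sufficiency.

\subsection{Relation with Li--Jiang--Yao and Wei}

It is shown in~\cite{LJY2} that the matrices in the Majorana class take the form $B\oplus\bar B$ with $B$ skew-symmetric and that those in the Kramers class conserve a charge and commute with a Kramers time reversal. Thus, $W$ is a Majorana or a Kramers module for every subset of these classes. The split orthogonal class of~\cite{WLITH} gives a Majorana module with $U=\C^{2n}$.

The cones of \cite[(2),(3)]{Wei} are given by one antilinear symmetry and one matrix inequality. If $A$ and $-A$ both lie in such a cone, the inequality becomes a second antilinear symmetry, and one returns to the classes of~\cite{LJY2}; this is noted in~\cite{Wei}. Therefore, a Lie algebra with an unpaired summand is not contained in any of these classes or cones, nor in a direct sum of them.

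The strict contractions of~\cite{Wei} have no eigenvalues of modulus one. If all elements of $S^\circ$ have this property, the last two conditions of Theorem~\ref{main_thm} hold automatically. Indeed, $X$ acts by an imaginary scalar on an irreducible Hermitian $\fg_X$-module, and so no such module occurs. Furthermore, $\Delta_X$ is constant on the connected set~$C$ and is thus fixed by the reflection in each $\al\in\Theta$.

Theorem~\ref{local_thm} says that a large block of any sign-free model with local generators is either paired as in~\cite{LJY2} or has this gap property, up to two eigenvalues. The argument of~\cite{GB} for the instability of Fermi liquids starts from the known sign-free classes. Theorem~\ref{local_thm} constrains all classes with local generators, though we draw no conclusion about interacting ground states from it.

\subsection{Other sign-free Lie algebras}\label{ex_subs}

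Each real representation below defines a Lie algebra of number-conserving bilinears. Its complexification is the module $V$ in $W=V\oplus V^*$.

\begin{prp}\label{ex_prp}
The inequality~\eqref{det_e} holds for each of the following Lie algebras of real matrices, and all irreducible summands of $W$ are unpaired:
\begin{enumerate}[label=(\arabic*),leftmargin=*,itemsep=0pt]
\item $\so(1,n)\oplus\R$ on $\R^{n+1}$ with $n\ge2$, where $\R$ acts by scalars;
\item $\gl(m,\C)$ and $\gl(m,\mathbb H)$ with $m\ge2$, acting on Hermitian matrices by $x\mapsto Bx+xB^\dagger$;
\item $\mathfrak e_{6(-26)}\oplus\R$ on the $27$-dimensional Albert algebra, where $\R$ acts by scalars;
\item $\gl(m,\R)$ on $\R^m\otimes\R^m$ with $m\ge2$;
\item $\fsl(2,\R)$ on $\mathrm{Sym}^k\R^2$ with $k\equiv3$ modulo~$4$.
\end{enumerate}
\end{prp}

\begin{proof}
In (1), the restricted weights take the values $0,\pm2$ on~$H_\al$. In (2)--(4), the restricted roots are $e_i-e_j$. The restricted weights are $2e_i$, with multiplicity~$1$, and $e_i+e_j$, with multiplicity $2$, $4$, or~$8$; in (2) and~(3), this is the Peirce decomposition \cite[Chapter~IV]{FK}. Each weight space thus makes an even contribution to~\eqref{par_e}. In~(5),
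$$\delta_X^V(H_\al)=1+3+\cdots+k=\big((k+1)/2\big)^2$$
is even. The first claim now follows from Theorem~\ref{group_thm}.

In (1)--(4), the identity acts on $V$ by a positive scalar and $V$ is a multiplicity-free sum of real irreducible modules. These are therefore of type~(U2). In~(5), $V$ is real, irreducible, and symplectic, and so is of type~(U3).
\end{proof}

Once written down, most of these inequalities can also be checked from the eigenvalues. For example, the one in~(4) is the identity
$$\det(1+g\otimes g)=|\det(1+ig)|^2\det(1+\Lambda^2g)^2.$$
It has the following interpretation. Place spinless fermions $c_{ab}$ on an $m\times m$ square array, and let
$$n(B)=\sum_{a,a',b}B_{aa'}\big(c_{ab}^\dagger c_{a'b}+c_{ba}^\dagger c_{ba'}\big).$$
For all real symmetric matrices $K,B_1,\ldots,B_p$, the Gaussian decoupling of the Hamiltonian $n(K)-\sum_jn(B_j)^2$ has no sign problem. This includes nearest-neighbor hopping at any chemical potential. The interactions couple entire rows and columns; Theorem~\ref{local_thm} shows that some nonlocality is unavoidable.

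\subsection{Cones of real matrices}

For a single species with real hopping amplitudes, Theorem~\ref{main_thm} takes the following form. We order the eigenvalues of $g\in\mathrm{GL}(n,\R)$ so that $|z_1(g)|\ge\cdots\ge|z_n(g)|$.

\begin{crl}
Suppose a set of real $n\times n$ matrices generates $\fsl(n,\R)$ or $\gl(n,\R)$. It satisfies~\eqref{det_e} if and only if the following holds for each $j=1,\ldots,n-1$: if $|z_j(g)|>1>|z_{j+1}(g)|$ for some $g\in S^\circ$, then $|z_j(h)|>|z_{j+1}(h)|$ for all $h\in S^\circ$.
\end{crl}

\begin{proof}
The module $W=V\oplus V^\dagger$ with $V=\C^n$ satisfies the Reality and Evenness conditions. If a generic $X\in\fa^+$ has exactly $j$ positive eigenvalues on $V$, then $\Delta_X(H_\al)$ equals $2$ for $\al=e_j-e_{j+1}$ and $0$ for the other simple roots. By the last statement of Lemma~\ref{abs_lmm}, $C$ contains such an $X$ exactly when $S^\circ$ contains an element $g$ as above.
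\end{proof}

Contraction semigroups, for which only one index $j$ occurs, and totally positive matrices, which have a gap at every index, are the two extreme cases.

\section{Representations}\label{alg_sec}

Apart from Subsections~\ref{rank_subs} and~\ref{local_subs}, the proofs do not use that $W$ is faithful. They apply to any completely reducible orthogonal module $W$ of even dimension over a reductive algebra~$\fg$, with $S$ determined by any generating set of~$\fg$.

\subsection{Decompositions}

\begin{lmm}\label{ss_lmm}
The direct sum of the composition factors of an orthogonal module is orthogonal.
\end{lmm}

\begin{proof}
Let $I$ be a maximal isotropic submodule. Every irreducible submodule of $I^\perp/I$ is nondegenerate and thus splits off. So, $I^\perp/I$ is completely reducible and orthogonal. The remaining composition factors are those of $I$ and their duals.
\end{proof}

\begin{lmm}\label{dec_lmm}
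If $W\cong\bar W$, then $W\cong W_M\oplus W_K\oplus W'$, where $W_M$ is a Majorana module, $W_K$ is a Kramers module, and $W'$ consists of one copy of each summand of type (U1) or (U2) and two copies of each summand of type~(U3). If $W'\ne0$, then $W$ is not the sum of a Majorana module and a Kramers module.
\end{lmm}

\begin{proof}
For an irreducible module $E$, the modules $E,E^*,\bar E,E^\dagger$ have the same multiplicity $m$ in~$W$. This number is even if $E$ is symplectic. We treat each such family separately.

Suppose $E\not\cong\bar E$. If the four modules are distinct, they form a Majorana module with $U=(E\oplus E^*)^m$. If $E\cong E^*$, they form a Majorana module with $U=E^m$. If $E\cong E^\dagger$, two copies of $E\oplus E^*$ form a Majorana module, and a leftover copy is of type~(U1).

Suppose $E\cong\bar E$. If $E$ is orthogonal, two copies of $E$ form a Majorana module, and a leftover copy is of type~(U1). Otherwise, the family is a sum of copies of $E\oplus E^*$. If $E$ is quaternionic, this sum is a Kramers module. If $E$ is real, two copies form a Majorana module, and a leftover copy is of type (U2) or~(U3).

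Majorana and Kramers modules have the form $U\oplus U^\dagger$ and so contain each irreducible Hermitian module an even number of times. A real irreducible module has the same multiplicity in $U$ and $\bar U$ and has even multiplicity in a quaternionic module. A symplectic irreducible module has even multiplicity in an orthogonal module. These observations give the last claim.
\end{proof}

A weight of a Cartan subalgebra $\fh$ is a real-linear map $\la\colon\fh\to\C$. We call it \textsf{imaginary} if $\re\la=0$.

\begin{lmm}\label{im_lmm}
Let $\fl$ be a reductive Lie algebra and $W\cong W^\dagger$ be a completely reducible $\fl$-module of even dimension.
\begin{enumerate}[label=(\arabic*),leftmargin=*,itemsep=0pt]
\item If every irreducible Hermitian module has even multiplicity in $W$, then so does every imaginary weight of every Cartan subalgebra of~$\fl$.
\item Otherwise, some Cartan subalgebra of $\fl$ has a nonzero imaginary weight of odd multiplicity in~$W$.
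\end{enumerate}
\end{lmm}

\begin{proof}
We can write $W\cong U\oplus U^\dagger\oplus E_1\oplus\cdots\oplus E_k$ with $E_1,\ldots,E_k$ distinct irreducible Hermitian modules. The weights of $U^\dagger$ are obtained from those of $U$ by the map $\la\mapsto-\bar\la$. Thus, each imaginary weight has even multiplicity in $U\oplus U^\dagger$. This gives~(1).

Suppose $k\ge1$. Since $\dim W$ is even, some $E_j$ is nontrivial. Let $\fh$ be a maximally compact Cartan subalgebra. It has no real roots \cite[Proposition~6.70]{Knapp}, and so the compact part of $\fh\cap[\fl,\fl]$ contains an element $Y_0$ on which no root vanishes. Declare a root $\beta$ positive if $\im\beta(Y_0)>0$. The map $\la\mapsto-\bar\la$ preserves the positive roots and so takes the highest weight of $E$ to that of~$E^\dagger$. The highest weight $\la_j$ of each $E_j$ is therefore imaginary. Among the nontrivial $E_j$, choose one which maximizes $\im\la_j(Y_0)$. The weight $\la_j$ is nonzero, occurs once in $E_j$, and occurs in no other~$E_i$.
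\end{proof}

\subsection{Signs on Cartan subgroups}

Let $\fh$ be a Cartan subalgebra of $\fg$ and $\fb$ be the $\R$-diagonalizable part of $\fh\cap\fs$. We call $H\in\fb$ a \textsf{cocharacter} if $\exp(2\pi iH)=1$ in the complexification of~$G_\fs$. In this case,
$$\si_H=\exp(\pi iH)$$
lies in $G_\fs$, and $\la(H)\in\Z$ for every weight~$\la$. We call $Y\in\fh$ \textsf{admissible} if $\re\la(Y)\ne0$ for every non-imaginary weight $\la$ of~$W$. Such elements are dense in~$\fh$. The imaginary weights of $W$, listed with multiplicity, can be arranged in pairs $\pm\la$. We define
$$f_\fh(Y)=\prod_{\pm\la\text{ imaginary}}\cos\big(|\la(Y)|/2\big),$$
with one factor for each pair.

\begin{prp}[Sign formula]\label{sign_prp}
Suppose $W\cong\bar W$, $H\in\fb$ is a cocharacter, and $Y\in\fh$ is admissible. Then $w(\si_H\exp Y)$ is a positive multiple of
$$i^{\,n}f_\fh(Y),\qquad\text{where}\quad n=\sum_{\re\la(Y)>0}\la(H)$$
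and the sum runs over the weights of $W$ with multiplicity.
\end{prp}

\begin{proof}
The weights of $F$ are the half-sums of the weights of $W$, with one taken from each pair $\pm\la$. Thus,
$$w(\si_H\exp Y)=\prod_{\pm\la}2\cosh\Big(\frac{\la(Y)+\pi i\la(H)}2\Big).$$
If $\la$ is imaginary, then $\la(H)=0$. These pairs contribute a positive multiple of $f_\fh(Y)$. In each of the other pairs, choose $\la$ with $\re\la(Y)>0$. The corresponding factor is
$$i^{\la(H)}\cdot e^{\la(Y)/2}\big(1+(-1)^{\la(H)}e^{-\la(Y)}\big).$$
The collection of the chosen weights is invariant under conjugation, and $\bar\la(H)=\la(H)$. The expression after the dot is nonzero. It is positive if $\la$ is real and is conjugated when $\la$ is replaced by~$\bar\la$. The product of these expressions is therefore positive.
\end{proof}

\subsection{Generators of small rank}\label{rank_subs}

Results of the following type are well known; see~\cite{GS} for much stronger statements about groups. We include the short proof of what we need.

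\begin{lmm}\label{rank_lmm}
Suppose $\fg$ is generated by elements which act with rank at most $r$ on an irreducible module $E$ with $\dim E>d(r)$. Then the complex span $\fk$ of the image of $\fs$ in $\gl(E)$ is $\fsl(E)$, $\so(E)$, or $\fsp(E)$. In the last two cases, $\fz$ acts trivially on~$E$.
\end{lmm}

\begin{proof}
Write $E=E_1\otimes\cdots\otimes E_k$ according to the simple ideals $\fk_j$ of~$\fk$. For each $j$, some generator $A$ does not commute with~$\fk_j$. So, $\fk_j$ contains a nonzero element $[A,Y]$ of rank at most~$2r$. The elements of $\fk_j$ of rank at most $2r$ form a closed invariant cone. By the Borel fixed point theorem, this cone contains a highest root vector. It follows that $\dim E/\dim E_j\le2r$ for all~$j$. If $k\ge2$, this gives $\dim E\le4r^2$, contrary to our assumption. Thus, $\fk$ is simple.

Let $\theta$ be the highest root of $\fk$ and $e$ be a corresponding root vector. The conjugates of $e$ span $\fk$ and $E=\fk E$, and so $\dim E\le2r\dim\fk$. By the definition of $d(r)$, the algebra $\fk$ is classical of rank $n>2r+3$. The image of $e$ contains every weight space on which the coroot $\theta^\vee$ is positive. So, at most $2r<n-3$ weights of $E$ are positive on~$\theta^\vee$.

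In type $A_n$, a weight is an $(n+1)$-tuple modulo constants, and it is positive on $\theta^\vee$ if its first entry exceeds its last. If the $n-1$ middle entries of the highest weight are not all equal, their permutations give at least $n-1$ such weights. Thus, the highest weight is $(a,0,\ldots,0,-b)$ with $a,b\ge0$. If $a,b>0$, moving the entry $-b$ gives $n$ such weights. If $b=0$ and $a\ge2$, moving the second entry of the weight $(a-1,1,0,\ldots,0)$ gives $n-1$ such weights. The case $a=0$ is dual. So, $E$ is the defining module or its dual.

In types $B_n,C_n,D_n$, the coroot $\theta^\vee$ is $e_1+e_2$ or~$e_1$. Suppose some weight has two nonzero entries. For each $j=4,\ldots,n$, it has a Weyl conjugate with positive first entry, negative $j$-th entry, and all other entries nonnegative, except possibly for the third. These are $n-3$ distinct weights which are positive on $\theta^\vee$, a contradiction. Thus, the highest weight is $ae_1$. Since $(a-1)e_1+e_2$ is also a weight, $a=1$.

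Suppose $\fk$ is $\so(E)$ or $\fsp(E)$ and a generator acts as $A'+c$ with $A'\in\fk$ and $c\in\C$. The eigenvalue $-c$ of $A'$ then has multiplicity greater than $\frac12\dim E$. Since the spectrum of $A'$ is symmetric, $c=0$. The image of $\fg$ therefore lies in~$\fk$.
\end{proof}

\section{Semigroups}\label{semi_sec}

We use two facts about a simply connected semisimple algebraic group over~$\R$; see \cite[Section~4]{BT} and \cite[Chapter~VII, Section~8]{Helgason}. Its group of real points is connected. The cocharacters of a maximal split torus are the integer combinations of the elements $H_\al$ with $\al$ a simple restricted root. These facts apply to $G_\fs$ and to the derived group of each of its Levi subgroups, since such a derived group is again simply connected.

\subsection{The interior}

The first lemma is standard in control theory; see~\cite{JS}.

\begin{lmm}\label{int_lmm}
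The set $S^\circ$ is a path-connected semigroup and is dense in~$S$.
\end{lmm}

\begin{proof}
Among the maps $(t_1,\ldots,t_k)\mapsto\exp(t_1A_1)\cdots\exp(t_kA_k)$ with $A_j\in\cA$ and the points of $\R^k$, choose a map and a point at which the rank of the differential is the largest. The image of a small neighborhood of this point is a submanifold. By maximality, it is tangent to the left-invariant vector field of each $A\in\cA$, and thus to that of each element of~$\fg$. So, the map is a submersion at this point. By analyticity, it is a submersion at points with arbitrarily small positive coordinates, and $1$ lies in the closure of~$S^\circ$. Since $SS^\circ$ and $S^\circ S$ are contained in $S^\circ$, the set $S^\circ$ is a semigroup and is dense in~$S$. Every element of $S$ is joined to $1$ by a path in~$S$. Thus, any $g,h\in S^\circ$ are both joined to $gh$ by paths in~$S^\circ$.
\end{proof}

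\begin{lmm}\label{abs_lmm}
For every $X\in C$, there exist $x\in G$ and $s>0$ such that $x\exp(sX)x^{-1}\in S^\circ$ and, for each $l\in G_X$,
$$x\,l\exp(ksX)\,x^{-1}\in S^\circ\qquad\text{for all sufficiently large }k\in\Z.$$
Furthermore, $C$ contains a neighborhood of $X$ in~$\fa^+$.
\end{lmm}

\begin{proof}
After rescaling $X$ and conjugating $S$, we can assume that $S^\circ$ contains an element $eu\exp(X)$, where $e\in G_\fs$ is elliptic, $u\in G_\fs$ is unipotent, and $e$ and $u$ commute with each other and with~$X$. The common centralizer of $e$ and $X$ is reductive. By the Jacobson--Morozov theorem, $u$ is the image of a unipotent element under a homomorphism from $\mathrm{SL}(2,\R)$ to this centralizer. Every unipotent element of $\mathrm{SL}(2,\R)$ is a limit of elliptic elements. Since $S^\circ$ is open, it thus contains $e'\exp(X)$ for some elliptic element $e'$ commuting with~$X$. The elements of finite order are dense in the compact abelian group topologically generated by~$e'$. So, we can assume that $e'$ has finite order~$s$. Then $\exp(sX)\in S^\circ$.

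Choose a neighborhood $\mathcal U$ of $1$ in $G_X$ with $\mathcal U\exp(sX)\subset S^\circ$. Since $\exp(sX)$ is central in~$G_X$, we have $\mathcal U^k\exp(ksX)\subset S^\circ$ for all $k\ge1$. The increasing union of the sets $\mathcal U^k$ is~$G_X$, which gives the first claim. The second holds because $\exp(\fa)\subset G_X$.
\end{proof}

\subsection{Necessity of the conditions}

Throughout this subsection, we assume that $w\ge0$ on~$S$.

\begin{proof}[\textbf{Proof of the Reality condition}]
The analytic function $w$ is real on $S^\circ$ and thus on~$G$. Let $Y\in\fg$. Since $Y$ is traceless on~$W$,
$$\log\det(1+e^{tY}\,|\,W)=\tr\big(\log(2\cosh(tY/2))\,\big|\,W\big)$$
for small $t\in\R$, and this is real by~\eqref{w_e}. The Taylor coefficients of $\log\cosh$ in all positive even degrees are nonzero, and so $\tr Y^{2k}$ is real for all~$k$. The odd traces vanish because $W$ is orthogonal. Thus, the character of $W$ is real on $\exp(\fg)$ and therefore on~$G$. A completely reducible module is determined by its character.
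\end{proof}

\begin{proof}[\textbf{Proof of the Evenness condition}]
Suppose it fails at $X\in C$. By Lemma~\ref{im_lmm}, some Cartan subalgebra $\fh$ of $\fg_X$ has a nonzero imaginary weight of odd multiplicity. This subalgebra contains $X$ and is a Cartan subalgebra of~$\fg$. Choose $Y\in\fh$ on which distinct imaginary weights take distinct values. Let $\theta>0$ be the largest value of $|\la(Y)|$ over the imaginary weights of odd multiplicity. The function $t\mapsto f_\fh(tY)$ changes sign at $t=\pi/\theta$. Thus, $f_\fh(Y_1)<0$ for some $Y_1\in\fh$.

Let $x$ and $s$ be as in Lemma~\ref{abs_lmm}. By the recurrence of rotations of a compact torus, there are arbitrarily large $k$ such that $\la(ksX)$ is as close to $4\pi i\Z$ as we wish for all imaginary weights~$\la$. So, there is a $k$ with
$$f_\fh(Y_1+ksX)<0\qquad\text{and}\qquad x\exp(Y_1+ksX)x^{-1}\in S^\circ.$$
Both properties persist if $Y_1+ksX$ is replaced by a nearby admissible element. Proposition~\ref{sign_prp} with $H=0$ then gives a point of $S^\circ$ at which $w<0$.
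\end{proof}

\begin{proof}[\textbf{Proof of the Divisibility condition}]
Let $X\in C$ be generic and $\al\in\Theta$. Choose $Y\in C$ with $\al(Y)=0$. The element $\si=\exp(\pi iH_\al)$ is the image of $-1$ under a homomorphism $\mathrm{SL}(2,\R)\to G_\fs$ associated with $\al$ or $2\al$, and so $\si\in G_Y$. Fix $Y_0\in\fa$ on which all simple roots are positive. We apply Lemma~\ref{abs_lmm} to $Y$ with $l=\exp(Y_0)$ and $l=\si\exp(Y_0)$. This gives $y\in G$ and $Y'\in\fa$, on which all simple roots are positive, such that
$$y\exp(Y')y^{-1},~~y\si\exp(Y')y^{-1}\in S^\circ.$$
This remains true if $y$ is moved slightly. We also have $x\exp(sX)x^{-1}\in S^\circ$ for some $x\in G$ and $s>0$. Let $z=x^{-1}y$. Taking products of these three elements, we obtain
\begin{equation}\label{prod_e}
\tr\big(\exp(msX)\,z\,\si^\epsilon\exp(nY')\,z^{-1}\,\big|\,F\big)\ge0
\qquad\forall~m,n\ge1,~\epsilon\in\{0,1\}.
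\end{equation}

Since $X$ is generic, $\nu=\Delta_X/2$ is the unique restricted weight of $F$ which is maximal at~$X$. Let $p$ be the projection onto its weight space $F_\nu$ along the other restricted weight spaces. The operator $e^{-s\nu(X)}\exp(sX)$ is diagonalizable. Its eigenvalues have modulus one on $F_\nu$ and smaller modulus on the other weight spaces. So, a subsequence of its powers converges to~$p$, and \eqref{prod_e} gives
\begin{equation}\label{prod_e2}
\tr\big(p\,z\,\si^\epsilon\exp(nY')\,z^{-1}\,\big|\,F\big)\ge0.
\end{equation}

Decompose $F$ into irreducible $\fg$-modules, and let $F'$ be the sum of those in which $\nu$ occurs. The projection $p$ vanishes on the other summands, and so the trace in~\eqref{prod_e2} can be taken on~$F'$. Since all simple roots are positive on $X$, the weight $\nu$ is the highest restricted weight of each summand of~$F'$. It is therefore also the unique restricted weight of $F'$ which is maximal at~$Y'$. Thus, a subsequence of the operators $e^{-n\nu(Y')}\exp(nY')$ converges to $p$ on~$F'$. The element $\si$ acts on $F_\nu$ by the scalar $e^{\pi i\nu(H_\al)}=i^{\Delta_X(H_\al)}$. We conclude that
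$$\tr(pzpz^{-1})\ge0\qquad\text{and}\qquad i^{\Delta_X(H_\al)}\tr(pzpz^{-1})\ge0.$$
The function $z\mapsto\tr(pzpz^{-1})$ is analytic on $G$ and is positive at $z=1$. By moving $y$ slightly, we can assume that it is nonzero at our point~$z$. It follows that $\Delta_X(H_\al)\in4\Z$.
\end{proof}

\subsection{Sufficiency of the conditions}

Let $P=L\ltimes N_P$ be the standard parabolic subgroup of $G$ whose Levi factor $L$ has simple restricted roots~$\Theta$. We denote identity components by a superscript~$0$. By the definition of $\Theta$, all roots of $N_P$ are positive on~$C$.

\begin{lmm}\label{levi_lmm}
For every $g\in S^\circ$, there exists $x\in G$ such that $x^{-1}gx\in L^0$ and the hyperbolic part of $x^{-1}gx$ is the exponential of the $\fa_\fs$-component of~$\ell(g)$.
\end{lmm}

\begin{proof}
Choose $x$ with the second property. The element $x^{-1}gx$ centralizes $\ell(g)$ and so lies in~$L$. It acts on the Lie algebra of the unipotent subgroup opposite to $N_P$ with all eigenvalues of modulus less than one. Thus, $xP$ is a fixed point of $g$ on $G/P$ at which the differential has spectral radius less than one. This point attracts an open dense Bruhat cell and is therefore the only such fixed point. By the implicit function theorem, it depends continuously on $g\in S^\circ$.

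The condition $x^{-1}gx\in P^0$ depends only on $g$ and on the coset~$xP$. It thus defines an open and closed subset of~$S^\circ$. Since $P/P^0$ is finite, this subset contains a power of each $g\in S^\circ$. By Lemma~\ref{int_lmm}, it is all of~$S^\circ$. It remains to note that $L\cap P^0=L^0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main_thm}}]
We assume the three conditions and show that $w\ge0$ on~$S$. By Lemma~\ref{int_lmm} and continuity, it is enough to consider $g\in S^\circ$ with semisimple $G_\fs$-component. Since $w$ is a class function, we can replace $g$ by the conjugate provided by Lemma~\ref{levi_lmm}.

Let $L'$ be the group of real points of the derived group of the Levi factor, and let $\mathfrak c$ be the center of the Lie algebra of~$L$. Then $L^0=L'\exp(\mathfrak c)$, and so $g=l\exp(Y_c)$ with $l\in L'$ semisimple and $Y_c\in\mathfrak c$. The element $l$ lies in a maximal torus $T$ of the derived group which is defined over~$\R$. The group $T(\R)$ is a product of copies of $\R^*$, $S^1$, and $\C^*$. Thus, $l=\si_H\exp(Y_t)$ for a cocharacter $H$ of the split part of $T$ and some $Y_t$ in the Lie algebra $\mathfrak t$ of~$T(\R)$. After conjugating by $L'$, we can assume that the split part of $\mathfrak t$ lies in~$\fa$. We then have
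\begin{equation}\label{H_e}
g=\si_H\exp(Y),\qquad Y\in\fh=\mathfrak t\oplus\mathfrak c,\qquad H\in\sum_{\al\in\Theta}\Z H_\al,
\end{equation}
where $\fh$ is a Cartan subalgebra of $\fg$ with $\fb\subset\fa$.

Let $X\in\fb\oplus\fz$ be obtained from $Y$ by dropping the elliptic part of its $\fs$-component. All roots of $N_P$ are positive on~$X$. This property and the property of $g$ being conjugate into $S^\circ$ persist under small changes of~$Y$. By the continuity of $w$, we can thus assume that $Y$ is admissible. The Weyl group of $L'$ permutes the roots of $N_P$ and preserves the lattice in~\eqref{H_e}. Conjugating by a representative of one of its elements, we can also assume that $X\in\fa^+$. Then $X=\ell(g)$ lies in~$C$.

Since $\fh$ is a Cartan subalgebra of $\fg_X$, the Evenness condition and Lemma~\ref{im_lmm} give $f_\fh(Y)\ge0$. The restrictions to $\fb\oplus\fz$ of the restricted weights of $W$ are the real parts of the weights of~$\fh$, and $\re\la(Y)=\re\la(X)$. The integer $n$ of Proposition~\ref{sign_prp} is therefore
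$$n=\sum_{\mu(X)>0}\mu(H).$$
If $\mu(X)=0$, then the corresponding weight of $\fh$ is imaginary by admissibility, and so $\mu(H)=0$. By Lemma~\ref{abs_lmm}, there is a generic $X'\in C$ arbitrarily close to~$X$. The sum defining $\Delta_{X'}$ consists of the weights with $\mu(X)>0$ and some weights with $\mu(X)=0$. Thus, $n=\Delta_{X'}(H)$. By~\eqref{H_e} and the Divisibility condition, $n\in4\Z$. Proposition~\ref{sign_prp} now gives $w(g)\ge0$.
\end{proof}

\subsection{Groups and local generators}\label{local_subs}

\begin{proof}[\textbf{Proof of Theorem~\ref{group_thm}}]
Since $\cA=-\cA$, the semigroup $S$ is a subgroup with nonempty interior. Thus, $S=G$, $C=\fa^+$, and $\Theta=\Pi$. If $\cA$ is sign-free, the Evenness condition at $X=0$ excludes summands of type~(U1). Lemma~\ref{dec_lmm} then gives~\eqref{dec_e}, with $V$ as in the last sentence of the theorem.

Now take any decomposition~\eqref{dec_e}, with $W_M=U\oplus\bar U$, $W_K=Q\oplus Q^*$, and $V$ real. There is an analytic function $u$ on $G$ with $u(g)^2=\det(1+g|U)$. It is the character of the spin module of $\so(U)$, multiplied by $\sqrt2$ if $\dim U$ is odd. By~\eqref{w_e},
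$$w(g)=|u(g)|^2\cdot\frac{\det(1+g|Q)}{\det(g|Q)^{1/2}}\cdot\frac{\det(1+g|V)}{\det(g|V)^{1/2}}\,,$$
where both denominators are positive. The second factor is nonnegative, as in~\cite{WZ}, since the nonreal eigenvalues of a quaternionic matrix come in conjugate pairs and its real eigenvalues have even multiplicities. The first two factors are nonzero on a dense set. So, $w\ge0$ on $G$ if and only if the third factor is nonnegative on~$G$.

This factor is the function~\eqref{w_e} of the module $V\oplus V^*=V\oplus V^\dagger$, which satisfies the Reality and Evenness conditions. The restricted weights of $V^*$ are the negatives of those of $V$, and $H_\al$ is traceless on~$V$. For this module, we thus have $\Delta_X(H_\al)=2\delta_X^V(H_\al)$. By Theorem~\ref{main_thm}, the third factor is nonnegative if and only if \eqref{par_e} holds.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{local_thm}}]
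The elements of $\cA$ act with rank at most $r$ on every irreducible summand of~$W$. Let $n=\dim E$, and let $\fk$ be as in Lemma~\ref{rank_lmm}. The module $E$ is Hermitian or real, and so the image $\fs_E$ of $\fs$ in $\gl(E)$ is a real form of~$\fk$. We regard $\fs_E$ as a simple ideal of~$\fs$. Since symplectic summands have even multiplicities, $\fk$ is $\fsl(E)$ or $\so(E)$ in case~(U1). By Lemma~\ref{rank_lmm}, $\fs_E=\fsl(n,\R)$ in case~(U2) and $\fs_E=\fsp(n,\R)$ in case~(U3).

Suppose $\fs_E$ acts nontrivially on an irreducible summand $E'$ of~$W$. Then $\dim E'\ge n$, and Lemma~\ref{rank_lmm} applies to~$E'$. So, $E'$ or its dual is isomorphic to $E$ as an $\fs$-module. Under this isomorphism, the two actions of an element of $\cA$ differ by a scalar. This scalar has rank at most $2r<n$ and is therefore zero. Thus, $\fs_E$ acts trivially on all irreducible summands of $W$ other than $E$ and~$E^*$.

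Let $g\in S^\circ$ and $X=\ell(g)$. Denote by $E_0\subset E$ the sum of the restricted weight spaces with $\mu(X)=0$. Its dimension is the number of eigenvalues of $g$ on $E$ of modulus one. We suppose that $\dim E_0\ge3$ and obtain a contradiction to Theorem~\ref{main_thm} in each of the three cases. Let $m$ be the multiplicity of $E$ in~$W$.

\emph{Case} (U1). The center acts on $E$ by imaginary scalars, and so $E_0$ is the kernel of the $\fs_E$-component of~$X$. The sum $E_1$ of the other eigenspaces of this component is the orthogonal complement of $E_0$ for the Hermitian form, and also for the bilinear form if $\fk=\so(E)$. The elements of $\fs_E$ which vanish on $E_1$ thus form a real form $\fm\subset\fg_X$ of $\fsl(E_0)$ or $\so(E_0)$. Since $\dim E_0\ge3$, the $\fg_X$-module $E_0$ is irreducible and Hermitian. The only nontrivial $\fm$-summands of $W$ are $E_0$ in each copy of $E$ and $E_0^*$ in each copy of~$E^*$. If $\fk=\so(E)$, then $E^*\cong E$. If $\fk=\fsl(E)$, then $E_0^*\not\cong E_0$. In either case, $E_0$ has the odd multiplicity $m$ in $W$, contrary to the Evenness condition.

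\emph{Case} (U2). The eigenvalues $x_1\ge\cdots\ge x_n$ of $X$ on $E$ are real. Let $j$ be the first index with $x_j=0$. Then $x_{j+1}=0$, and so $\al=e_j-e_{j+1}$ lies in~$\Theta$. By Lemma~\ref{abs_lmm}, there is a generic $X'\in C$ near $X$ with exactly $j$ positive eigenvalues on~$E$. Each copy of $E$ and each copy of $E^*$ contributes $1$ to $\Delta_{X'}(H_\al)$. Thus, $\Delta_{X'}(H_\al)=2m$ with $m$ odd, contrary to the Divisibility condition.

\emph{Case} (U3). Since $E_0\ne0$, the long simple root $\al$ of $\fsp(n,\R)$ vanishes on $X$ and so lies in~$\Theta$. For every generic $X'\in C$, each copy of $E$ contributes $1$ to $\Delta_{X'}(H_\al)$. Thus, $\Delta_{X'}(H_\al)=m\equiv2$ modulo~$4$, again contrary to the Divisibility condition.

This establishes the first claim. If $\cA=-\cA$, then $1\in S^\circ$, which gives the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Benoist} Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal.~7 (1997), 1--47.

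\bibitem{BSS} R.~Blankenbecler, D.~Scalapino, and R.~Sugar, \emph{Monte Carlo calculations of coupled boson-fermion systems.~I}, Phys. Rev.~D~24 (1981), 2278.

\bibitem{BT} A.~Borel and J.~Tits, \emph{Compl\'ements \`a l'article ``Groupes r\'eductifs''}, Publ. Math. IH\'ES~41 (1972), 253--276.

\bibitem{FK} J.~Faraut and A.~Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.

\bibitem{GB} O.~Grossman and E.~Berg, \emph{Robust Fermi-liquid instabilities in sign problem-free models}, Phys. Rev. Lett.~131 (2023), 056501.

\bibitem{GS} R.~Guralnick and J.~Saxl, \emph{Generation of finite almost simple groups by conjugates}, J.~Algebra~268 (2003), 519--571.

\bibitem{Helgason} S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

\bibitem{HC} E.~Huffman and S.~Chandrasekharan, \emph{Solution to sign problems in half-filled spin-polarized electronic systems}, Phys. Rev.~B~89 (2014), 111101.

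\bibitem{JS} V.~Jurdjevic and H.~Sussmann, \emph{Control systems on Lie groups}, J.~Differential Equations~12 (1972), 313--329.

\bibitem{Knapp} A.~Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd Ed., Birkh\"auser, 2002.

\bibitem{Kostant} B.~Kostant, \emph{On convexity, the Weyl group and the Iwasawa decomposition}, Ann. Sci. \'Ecole Norm. Sup.~6 (1973), 413--455.

\bibitem{LJY1} Z.-X.~Li, Y.-F.~Jiang, and H.~Yao, \emph{Solving the fermion sign problem in quantum Monte Carlo simulations by Majorana representation}, Phys. Rev.~B~91 (2015), 241117.

\bibitem{LJY2} Z.-X.~Li, Y.-F.~Jiang, and H.~Yao, \emph{Majorana-time-reversal symmetries: a fundamental principle for sign-problem-free quantum Monte Carlo simulations}, Phys. Rev. Lett.~117 (2016), 267002.

\bibitem{LY} Z.-X.~Li and H.~Yao, \emph{Sign-problem-free fermionic quantum Monte Carlo: developments and applications}, Annu. Rev. Condens. Matter Phys.~10 (2019), 337--356.

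\bibitem{ST} L.~San Martin and P.~Tonelli, \emph{Semigroup actions on homogeneous spaces}, Semigroup Forum~50 (1995), 59--88.

\bibitem{TW} M.~Troyer and U.-J.~Wiese, \emph{Computational complexity and fundamental limitations to fermionic quantum Monte Carlo simulations}, Phys. Rev. Lett.~94 (2005), 170201.

\bibitem{WLITH} L.~Wang, Y.-H.~Liu, M.~Iazzi, M.~Troyer, and G.~Harcos, \emph{Split orthogonal group: a guiding principle for sign-problem-free fermionic simulations}, Phys. Rev. Lett.~115 (2015), 250601.

\bibitem{Wei} Z.-C.~Wei, \emph{Semigroup approach to the sign problem in quantum Monte Carlo simulations}, Phys. Rev.~B~110 (2024), 075146; arXiv:1712.09412.

\bibitem{WWLZX} Z.-C.~Wei, C.~Wu, Y.~Li, S.~Zhang, and T.~Xiang, \emph{Majorana positivity and the fermion sign problem of quantum Monte Carlo simulations}, Phys. Rev. Lett.~116 (2016), 250601.

\bibitem{WZ} C.~Wu and S.-C.~Zhang, \emph{Sufficient condition for absence of the sign problem in the fermionic quantum Monte Carlo algorithm}, Phys. Rev.~B~71 (2005), 155115.

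\bibitem{YWL} Y.-K.~Yu, Z.-C.~Wei, and Z.-X.~Li, \emph{Sign-problem-free bosonic auxiliary field quantum Monte Carlo}, arXiv:2610.31541.

\end{thebibliography}
\end{document}
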